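\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\tE}{\widetilde{\EE}}
\newcommand{\tP}{\widetilde{\PP}}
\newcommand{\oF}{\overline F}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Waiting time asymptotics under service in random order:\\
from power tails to nearly exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boxma, Foss, Lasgouttes and N\'u\~nez Queija found the waiting time tail of the $GI/G/1$ queue with service in random order when the service times are long-tailed and of dominated variation. They asked whether their result extends to square-root insensitive service times. We prove that it does. Under finite variances and a bound on the hazard rate, their formula holds if and only if the tail of the residual service time is $\exp(-o(\sqrt x))$. An example shows that subexponentiality cannot replace the bound on the hazard rate.

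We also find the exact asymptotics beyond this threshold, for smooth tails that may be arbitrarily close to exponential. All Weibull distributions with shape less than one are included, and the inter-arrival times need only have a finite mean. The same proof gives the tail of the busy period in this range.
\end{abstract}

\section{Introduction}

Under the Random Order of Service (ROS) discipline, a server that becomes free draws its next customer uniformly from those who are waiting. We study the stationary waiting time $W$ of the $GI/G/1$ queue under this discipline. Kingman~\cite{Kin} obtained its transform for Poisson arrivals, and Flatto~\cite{Fla} found its exact tail in the $M/M/1$ case.

For heavy-tailed service times, the strongest result we know of is the main theorem of Boxma, Foss, Lasgouttes and N\'u\~nez Queija~\cite{BFLN}. Let $A$ and $B$ be a generic inter-arrival time and service time, with means $\alpha$ and $\beta$. Let $\rho=\beta/\alpha<1$ and $\gamma=1/(1-\rho)$, and put
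\begin{equation}\label{eq:g}
g_x(Z)=\frac1\alpha\int_x^{\max(x,Z)}\min\Bigl\{1,\frac{t-x}{\min(t,\rho Z)}\Bigr\}^{\gamma}dt,
\qquad J(x)=\EE\, g_x(\gamma B).
\end{equation}
In this notation (see Remark~\ref{rem:same}), Theorem~3.2 of \cite{BFLN} says that
\begin{equation}\label{eq:BFLN}
\PP(W>x)\sim J(x),\qquad x\to\infty,
\end{equation}
if $B$ belongs to $\mathcal L\cap\mathcal D$. Tails in this class decay no faster than a power, so the lognormal and Weibull distributions are excluded. Remark~2.1 of \cite{BFLN} proposes an extension to the square-root insensitive distributions in the class $\mathcal{SC}$, for inter-arrival times with finite variance. These classes are defined in Appendix~\ref{app:classes}.

The problem is tied to that of the busy period. Its tail was found by Zwart~\cite{Zwa} for intermediate regular variation. Baltr\=unas, Daley and Kl\"uppelberg~\cite{BDK} and Jelenkovi\'c and Mom\v{c}ilovi\'c~\cite{JM} treated classes of tails heavier than $e^{-\sqrt x}$. The significance of this threshold was recognised in \cite{AKS,FK}. For Poisson arrivals, Denisov and Shneer~\cite{DS} went past it to all Weibull tails. For renewal arrivals, Foss, Miyazawa and Yuan~\cite{FMY} report that they know of no result past the threshold.

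The paper is organised as follows. Section~\ref{sec:prelim} expresses $\PP(W>x)$ through one busy period. It gives a pathwise estimate, read backwards from the end of that period, and a change of measure. The product over successive draws that we estimate is the one in Lemma~3.1 of \cite{BFLN}. Tilting the truncated summands around one large summand is a classical device \cite{Nag,Roz}.

Section~\ref{sec:main} concerns the range of validity of \eqref{eq:BFLN}. Theorem~\ref{thm:main} contains the theorem of \cite{BFLN}, proves the extension proposed there, and shows that the square-root threshold is necessary. Proposition~\ref{prop:ex} shows that \eqref{eq:BFLN} can fail for a square-root insensitive distribution in $\mathcal S^*$.

Section~\ref{sec:smooth} treats smooth tails on both sides of the threshold. For Weibull service times with shape $\zeta\in(0,1)$ and inter-arrival times with finite variance, for example, it gives
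\[
\PP(W>x)\sim \mathrm{const}\cdot x^{1-\zeta(1+\gamma)}\,\PP(Z>x),
\]
where $Z$ is the busy period, and it determines both the constant and $\PP(Z>x)$. Section~\ref{sec:agree} compares the two theorems. The longer proofs are in Appendices~\ref{app:main}--\ref{app:ex}. We do not cover every subexponential distribution: an irregular tail that violates one of the hypotheses of Theorem~\ref{thm:main} lies outside both theorems.

\section{Preliminaries: The busy period}\label{sec:prelim}

We assume that $A$ and $B$ are positive and that $B$ is unbounded, with distribution $F$ and tail $\oF$. If a departure coincides with an arrival, the departure and the next draw come first. Throughout,
\[
y=(1-\rho)x .
\]
The letters $C,c$ denote positive constants that may change from line to line. When other parameters vary with $x$, limit statements hold along every sequence, and hence uniformly.

From \eqref{eq:g} we have
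\begin{equation}\label{eq:gb}
g_x(Z)\asymp (Z-x)_+^{1+\gamma}Z^{-\gamma},\quad
|g_x'(Z)|\le C(1-x/Z)_+^\gamma,\quad
J(x)\asymp\int_y^\infty\oF(z)(1-y/z)^\gamma dz .
\end{equation}

Start a busy period at time $0$, and attach the service times $B_1,B_2,\dots$ to the customers in order of service. Put
\[
T_j=A_1+\dots+A_j,\quad D_j=B_1+\dots+B_j,\quad S_j=D_j-T_j,\quad
\tau=\min\{j\ge1:S_j\le0\},\quad Z=D_\tau .
\]
The customers arrive at $T_0=0,\dots,T_{\tau-1}$. At time $D_j$, $j<\tau$, one of $Q_j=\#\{i\ge0:T_i<D_j\}-j$ customers is drawn. Given all the $A_i$ and $B_i$, the mean number of customers who wait longer than $x$ is
\[
G_x=\sum_{i\ge1:\,T_i+x<Z}\ \prod_{j:\,T_i<D_j\le T_i+x}\Bigl(1-\frac1{Q_j}\Bigr)\le\tau\,\mathbf 1_{\{Z>x\}} .
\]
By regeneration, $\PP(W>x)=\EE G_x/\EE\tau$.

Mark an index $k\le\tau$; later it will carry the largest service time. Put $n=\tau-k+1$, and measure time backwards from $Z$:
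\[
a_j=Z-T_{\tau-j}\quad(1\le j\le n),\qquad d_j=Z-D_{\tau-j}\quad(0\le j<n).
\]
For $1\le j<n$ we have $d_j<a_j$ and $\hat Q_j:=Q_{\tau-j}=j-\#\{i:a_i\le d_j\}$. For $t>x$ let
\[
\Pi(t)=\prod_{1\le j<n:\ t-x\le d_j<t}\bigl(1-1/\hat Q_j\bigr).
\]
A customer arriving at time $Z-t$ contributes at most $\Pi(t)$ to $G_x$. The contribution is exactly $\Pi(t)$ if the arrival is later than $D_{k-1}$.

\begin{lemma}\label{lem:path}
Let $\ell\to\infty$, $\alpha'\to\alpha$, $\beta'\to\beta$, and put $\rho'=\beta'/\alpha'$, $\gamma'=1/(1-\rho')$ and $w(j)=\ell(1+j/\ell)^{3/4}$. Let $\Xi$ be the least number such that $|a_j-j\alpha'|\le\Xi w(j)$ for $j\le n$ and $|d_j-j\beta'|\le\Xi w(j)$ for $j<n$.
\begin{enumerate}
\item[(a)] For $t>x$,\quad $\displaystyle\Pi(t)\le C(1+\Xi)^C\Bigl(\frac{\ell+t-x}{\min(t,a_n)}\Bigr)^{\gamma'}$.
\item[(b)] If $\Xi\to0$ and $\min(t-x,a_n)\ge\eps\ell$ for a fixed $\eps>0$, then
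\[
\Pi(t)\sim\min\Bigl\{1,\frac{t-x}{\min(t,\rho'a_n)}\Bigr\}^{\gamma'}.
\]
\item[(c)] Suppose that $\Xi\to0$, $\ell=O(Z)$, $(Z-x)_+=O(\ell)$ and $D_{k-1}=o(\ell)$. Suppose also that the number of arrivals in $[0,s]$ is $s/\alpha+o(\ell)$, uniformly in $0\le s\le Z-x$. Then
\[
G_x=g_x(Z;\rho')+o\bigl(\ell(\ell/Z)^{\gamma'}\bigr),
\]
where $g_x(\cdot\,;\rho')$ is \eqref{eq:g} with $\rho',\gamma'$ in place of $\rho,\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The index $i=j-\hat Q_j$ satisfies $i<j$ and $a_i\le d_j<a_{i+1}$, where $a_0=0$. Hence $|\hat Q_j-j/\gamma'|\le C(1+\Xi w(j))$. Put $j_0=C_0\ell(1+\Xi)^4$ with $C_0$ large. For $j\ge j_0$, the numbers $a_j,d_j,\hat Q_j$ are within a factor $2$ of $j\alpha',j\beta',j/\gamma'$, and
\begin{equation}\label{eq:log}
\log(1-1/\hat Q_j)=-\gamma'/j+O\bigl((1+\Xi w(j))/j^2\bigr).
\end{equation}
The errors have a bounded sum over $j\ge j_0$. If $n<j_0$, then $a_n\le Cj_0$ and (a) is trivial. Otherwise the product contains every $j$ with
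\[
\max\{j_0,\,2(t-x)/\beta'\}\le j<\min\{t/(2\beta'),\,a_n/(2\alpha')\},
\]
and (a) follows from \eqref{eq:log}.

In (b), only indices $j\ge c\ell$ occur, with $c=c(\eps)$. For these, \eqref{eq:log} holds with errors summing to $o(1)$, and $d_j\sim j\beta'$. Also $n\sim a_n/\alpha'$. So the product runs from $j\sim(t-x)/\beta'$ to $j\sim\min(t,\rho'a_n)/\beta'$, which proves (b).

In (c) we have $a_n\sim Z$. For $x<t\le Z$, both $\Pi(t)$ and the integrand of $g_x(Z;\rho')$ are $O((\ell/Z)^{\gamma'})$. This follows from (a) if $Z\le2x$, and is trivial otherwise, since then $Z=O(\ell)$. Among the customers with $t>x$, at most $\eps\ell/\alpha+o(\ell)$ have $t\le x+\eps\ell$ or arrive by time $D_{k-1}$. Apply (b) to the others. The integrand is monotone in $t$, so the hypothesis on the arrivals allows us to replace the sum by the integral. Now let $\eps\downarrow0$.
\end{proof}

We turn to the change of measure. Define
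\[
L(\theta)=\EE\min(\theta A,\theta^2A^2)+\EE\min(\theta B,\theta^2B^2).
\]
Then $L(\theta)/\theta$ decreases to $0$ as $\theta\downarrow0$, and $L(K\theta)\le K^2L(\theta)$ for $K\ge1$. Also $\theta^2=O(L(\theta))$, and $L(\theta)\asymp\theta^2$ if the variances are finite.

From now on $\ell=1/\theta$. Call a family of pairs $(\theta,h)$ \emph{admissible} if $\theta\to0$, $\theta h\ge1$ and
\[
e_p:=L(\theta)+\EE[(\theta B)^pe^{\theta B};\,\ell<B\le h]=o(\theta)\qquad\text{for every }p\ge2 .
\]
Put $m=\EE[e^{\theta B};B\le h]$, define $\kappa$ by $m\,\EE e^{-\kappa A}=1$, and let $\eta=\theta-\kappa$. Under $\tP$ the $A_i$ and $B_i$ are independent, with densities $me^{-\kappa u}$ and $m^{-1}e^{\theta u}\mathbf 1_{\{u\le h\}}$ relative to their original laws. Their means are $\ta$ and $\tb$, and $\tilde\rho=\tb/\ta$. Splitting each expectation at $\ell$ gives $m=1+\beta\theta+O(e_2)$ and
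\begin{equation}\label{eq:tilt}
\eta=(1-\rho)\theta+O(e_2),\qquad
|\ta-\alpha|+|\tb-\beta|=O(e_2/\theta),\qquad
\tE[(\theta A)^p+(\theta B)^p]=O(e_p).
\end{equation}
In particular, the tilted laws converge to the original ones in total variation, together with their means.

Let $\xi_i$ be centred and i.i.d., and let $p\ge2$ and $N\ge1$. The inequalities of Doob and Rosenthal, applied on the ranges $j\le2^iN$, give
\begin{equation}\label{eq:ros}
\EE\sup_j\frac{|\xi_1+\dots+\xi_j|^p}{(1+j/N)^{3p/4}}
\le C_p\bigl((N\EE\xi_1^2)^{p/2}+N\EE|\xi_1|^p\bigr).
\end{equation}
Write $U_j=|T_j-j\ta|+|D_j-j\tb|$. Taking $N=\ell$ shows that
\begin{equation}\label{eq:Xi0}
\Xi_0:=\sup_jU_j/w(j)\to0\quad\text{in every }L^p(\tP).
\end{equation}
The maximal inequality for reversed martingales bounds $\tP(\sup_{j\ge i}U_j/j>\eps)$ by $C\,\tE U_i/(i\eps)$. For fixed $i$ this bound converges to its value under $\PP$. Hence
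\begin{equation}\label{eq:slln}
\lim_{i\to\infty}\limsup_{\theta\to0}\ \tP\Bigl(\sup_{j\ge i}U_j/j>\eps\Bigr)=0 .
\end{equation}

For $z\le h$, define a measure on marked busy periods by
\[
\mu_z[Y]=\frac1{\EE\tau}\sum_{k\ge1}\EE\bigl[Y;\ k\le\tau,\ B_i\le h\text{ for }i\le\tau\ \big|\ B_k=z\bigr].
\]
Here $Y\ge0$ is a function of $k$, $B_1,\dots,B_\tau$ and $A_1,\dots,A_{\tau-1}$. Let $\cM$ be the event that $k$ is the first index of the largest service time in the busy period. Then $\mu_z[Y;\cM]$ does not depend on $h\ge z$, and
\begin{equation}\label{eq:rep}
\PP(W>x)=\int\mu_z[G_x;\cM]\,F(dz),\qquad
\frac{\PP(Z>x)}{\EE\tau}=\int\mu_z[Z>x;\cM]\,F(dz).
\end{equation}
Finally, let $\PP^*$ be the following probability law. The index $k$ and the \emph{prefix} $(A_i,B_i)_{i<k}$ are chosen with weight $\tP(\,\cdot\,;\tau\ge k)/\tE\tau$. Next, $B_k=z$. All remaining variables are independent and have their tilted laws.

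\begin{lemma}\label{lem:tilt}
Let $(\theta,h)$ be admissible.
\begin{enumerate}
\item[(a)] We have $\tE\tau\to\EE\tau$. Under $\PP^*$, for every $p$, $\|\theta(k+D_{k-1})\|_p\to0$ and $\|\tau\|_p\le C_p(z+\ell)$.
\item[(b)] Let $u_i=D_i-T_{i-1}$, and let $Y_i$ be the value of $Y$ if the busy period ends with the $i$th service. Then
\begin{align}
\mu_z[Y]&=\frac{\tE\tau}{\EE\tau}\,\EE^*\sum_{i=k}^\tau Y_i\,e^{\theta z-\eta D_i-\kappa u_i}\,\PP(A\ge u)\big|_{u=u_i}\label{eq:cm}\\
&=(1+o(1))\,\EE^*\bigl[Ye^{\theta z-\eta Z+\kappa(T_\tau-Z)};A_\tau\le\ell\bigr]
+O(L(\theta))\,\EE^*\sum_{i=k}^\tau Y_ie^{\theta z-\eta D_i-\kappa u_i}.\label{eq:cm2}
\end{align}
\item[(c)] For $x\ge0$ and $j=0,1$,
\[
\mu_z[\tau^j;Z>x]\le C(z+\ell)^j(1+\theta z)e^{\theta z-\eta x},\qquad
\EE\bigl[\tau;\,Z>x,\ \max_{i\le\tau}B_i\le h\bigr]\le Ce^{-\eta x}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varsigma$ be the first epoch at which $(S_j)_{j\ge0}$ attains its maximum. Reversing the first $k-1$ pairs turns $\{\tau\ge k\}$ into $\{S_{k-1}>S_j\text{ for all }j<k-1\}$. So the reversed prefix has the $\tP$-law of $(A_i,B_i)_{i\le\varsigma}$, and $1/\tE\tau=\tP(\sup_jS_j\le0)$. By \eqref{eq:slln}, this probability tends to $\PP(\sup_jS_j\le0)=1/\EE\tau$.

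Since $S_\varsigma\ge0$, we have $(\ta-\tb)\varsigma\le\Xi_0w(\varsigma)$. Hence $\varsigma+D_\varsigma\le C\ell(\Xi_0+\Xi_0^4)$, and \eqref{eq:Xi0} applies. In the same way, $u_\tau>0$ gives $\tau-k\le C(S_{k-1}+z+\ell(1+\Xi_0')^4)$, where $\Xi_0'$ is the copy of $\Xi_0$ formed from the variables after the mark.

(b) The event $\{\tau=i\}$ is $\{\tau\ge i,\ A_i\ge u_i\}$. Integrate out $A_i$, and tilt the $i-1$ earlier inter-arrival times and the $i-1$ unmarked service times. The likelihood ratio is
\[
e^{-\theta(D_i-z)+\kappa T_{i-1}}=e^{\theta z-\eta D_i-\kappa u_i},
\]
which proves \eqref{eq:cm}. For \eqref{eq:cm2}, use $\PP(u\le A\le\ell)=m^{-1}\tE[e^{\kappa A};u\le A\le\ell]$ and $\PP(A>\ell)\le L(\theta)$.

(c) The first bound follows from \eqref{eq:cm2} and (a), because $T_\tau-Z\le A_\tau$ and $L(\theta)\le C\theta$. Without a mark, the same computation bounds the second expectation by $Ce^{-\eta x}\,\tE[\tau+\theta\tau^2]$. Here $\tE\tau^2\le2\,\tE\tau\,\EE^*k=O(\ell)$.
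\end{proof}

\section{Random Order of Service}\label{sec:main}

Let $B^{fw}$ be the residual service time, with density $\oF/\beta$. Its hazard function and hazard rate are
\[
H(x)=-\log\PP(B^{fw}>x),\qquad r(x)=\oF(x)\Big/\int_x^\infty\oF(u)\,du .
\]
We use one condition of regularity and one of insensitivity:
\begin{align}
\limsup_{x\to\infty}\ xr(x)/H(x)&<1,\tag{H}\\
\lim_{x\to\infty}\ xL(r(x))&=0.\tag{I}
\end{align}
Condition (H) is a hazard ratio condition of the kind used in \cite{BDK}, imposed here on $B^{fw}$. If the variances are finite, (I) means that $r(x)=o(x^{-1/2})$. Under (H), this is equivalent to $H(x)=o(\sqrt x)$.

\begin{theorem}\label{thm:main}
In the $GI/G/1$ ROS queue the following hold.
\begin{enumerate}
\item[(i)] If {\rm(H)} and {\rm(I)} are satisfied, then $\PP(W>x)\sim J(x)$.
\item[(ii)] If $\EE A^2+\EE B^2<\infty$ and $\PP(W>x)\sim J(x)$, then $H(x)=o(\sqrt x)$.
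\end{enumerate}
Thus, under {\rm(H)} and finite variances, \eqref{eq:BFLN} holds if and only if $H(x)=o(\sqrt x)$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. Appendix~\ref{app:classes} verifies (H) and (I) in two cases:
\begin{enumerate}
\item $B^{fw}\in\mathcal D$, with arbitrary inter-arrival times. This includes $B\in\mathcal L\cap\mathcal D$, the case of \cite{BFLN}.
\item $B\in\mathcal{SC}$ is square-root insensitive and $\EE A^2<\infty$. This is the case proposed in \cite{BFLN}. It includes the lognormal distribution and the Weibull distributions with shape less than $1/2$.
\end{enumerate}

\begin{remark}\label{rem:same}
A service of length $z$ generates a busy period of length about $Z=\gamma z$. The integrand in \eqref{eq:g} is the limiting probability that a customer who arrives $t$ time units before its end waits longer than $x$. Substitute $t=\gamma z-v\alpha$, so that $t>x$ becomes $z>(v\alpha+x)(1-\rho)$. For $v\alpha\le z-x$ the integrand is $1$, and this range contributes $\rho\PP(B^{fw}>x)$ to $J(x)$. For $z-x<v\alpha<z$ and for $v\alpha\ge z$ it is, respectively,
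\[
\Bigl(1-\frac{(x+v\alpha-z)(1-\rho)}{\rho z}\Bigr)^\gamma
\quad\text{and}\quad
\Bigl(1-\frac{x(1-\rho)}{z-v\alpha(1-\rho)}\Bigr)^\gamma .
\]
So $J(x)$ is exactly the sum of the four terms in Theorem~3.2 of \cite{BFLN}.
\end{remark}

It is natural to hope that (H) could be replaced by $B\in\mathcal S^*$. It cannot, because two large service times may then dominate.

\begin{prop}\label{prop:ex}
There is a square-root insensitive $F\in\mathcal S^*$ with finite variance such that
\[
\limsup_{x\to\infty}\PP(W>x)/J(x)=\infty
\]
whenever $\EE A^2<\infty$ and $\rho<1$.
\end{prop}

The proof is in Appendix~\ref{app:ex}.

\section{The queue with a smooth service time distribution}\label{sec:smooth}

We now drop (I) and assume instead:
\begin{enumerate}
\item[(S)] For large $u$, $\oF(u)=e^{-R(u)}$ with $R$ twice continuously differentiable. The hazard rate $q=R'$ satisfies $q(u)\to0$ and $uq(u)\to\infty$. The function $\omega=-q'$ is positive and regularly varying.
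\end{enumerate}
Examples are the lognormal distribution, $R(u)=u^\zeta$ for any $0<\zeta<1$, $R(u)=u/\log u$, and $R(u)=u/\log\log u$. Tails with bounded $uq(u)$ belong to $\mathcal D$ and are covered by Theorem~\ref{thm:main}.

Define $\kappa_x(\theta)$ and $\eta_x(\theta)$ by
\[
\EE[e^{\theta B};B\le\sqrt x]\;\EE e^{-\kappa_x(\theta)A}=1,\qquad \eta_x(\theta)=\theta-\kappa_x(\theta).
\]
Put
\begin{equation}\label{eq:Phi}
\Lambda(z)=R(z)-zq(z)+x\,\eta_x(q(z)),\qquad \Phi(x)=\min_{\sqrt x\le z\le x}\Lambda(z),
\end{equation}
and let $z_x$ be any point at which the minimum is attained.

\begin{theorem}\label{thm:smooth}
Assume {\rm(S)}, and let the inter-arrival times be arbitrary with $\beta<\alpha<\infty$. Then $z_x\sim y$, and
\begin{equation}\label{eq:smooth}
\PP(W>x)\sim\frac{K_\rho}{q(y)}\,\bigl(xq(y)\bigr)^{-x/z_x}\,e^{-\Phi(x)},
\qquad K_\rho=\frac{\Gamma(1+\gamma)\,\gamma^{1+\gamma}}{\alpha\rho^\gamma}.
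\end{equation}
Moreover, $\PP(Z>x)\sim\EE\tau\,e^{-\Phi(x)}$.
\end{theorem}

The proof is in Appendix~\ref{app:smooth}. The factors in \eqref{eq:smooth} can be read as follows. One service time is close to $z_x$. The other customers make up the rest of a busy period of length $x$ by raising the load slightly, to $\tilde\rho=1-z_x/x$. The two effects together cost $e^{-\Phi(x)}$. The busy period exceeds $x$ by an amount of order $1/q(y)$, so only about $1/q(y)$ customers arrive early enough to wait that long. Each of them must be passed over while the queue drains from order $x$ to order $1/q(y)$. By Lemma~\ref{lem:path}, this has probability of order $(xq(y))^{-1/(1-\tilde\rho)}$.

\section{Agreement of results}\label{sec:agree}

Under (S) the two theorems agree exactly when (I) holds, whatever the distribution of $A$.

\begin{corollary}\label{cor:iff}
Under {\rm(S)},
\[
c\,xL(q(x))-o(1)\le\log\frac{\PP(W>x)}{J(x)}\le C\,xL(q(x))+o(1).
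\]
In particular, \eqref{eq:BFLN} holds if and only if {\rm(I)} does.
\end{corollary}

\begin{proof}
We use the facts collected at the start of Appendix~\ref{app:smooth}. Since $(1/q)'=\omega/q^2\to0$, the ratio $\oF(y+t/q(y))/\oF(y)$ tends to $e^{-t}$. For each $\eps>0$ it is eventually at most $(1+\eps t)^{-1/\eps}$ for all $t\ge0$. Hence $r\sim q$. Also
\begin{equation}\label{eq:gnear}
g_x(Z)=\frac{(Z-x)^{1+\gamma}}{\alpha(1+\gamma)(\rho Z)^\gamma}
\qquad\text{for }x\le Z\le\frac{x}{\max(\rho,1-\rho)} .
\end{equation}
With \eqref{eq:gb} and dominated convergence, this gives
\[
J(x)\sim K_\rho\,q(y)^{-1}(xq(y))^{-\gamma}e^{-R(y)}.
\]

Let $\theta=q(z_x)$. By \eqref{eq:tilt}, $x/z_x-\gamma=O(L(\theta)/\theta)$. Therefore
\[
\log(\PP(W>x)/J(x))=R(y)-\Phi(x)+o(xL(\theta))+o(1).
\]
The inequality $\Phi(x)\le\Lambda(y)$ and the concavity of $R$ give
\begin{equation}\label{eq:sand}
x\bigl(\kappa_x(q(y))-\rho q(y)\bigr)\le R(y)-\Phi(x)\le x\bigl(\kappa_x(\theta)-\rho\theta\bigr).
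\end{equation}
It remains to show that $\kappa_x(\theta)-\rho\theta\asymp L(\theta)$ for $\theta\sim q(y)$. The upper bound is \eqref{eq:tilt}. For the lower bound, write
\[
\alpha\kappa_x-\beta\theta=\log\EE[e^{\theta(B-\beta)};B\le\sqrt x]+\log\EE e^{-\kappa_x(A-\alpha)}.
\]
The first term is asymptotic to $\frac12\theta^2\,\mathrm{Var}B$. Since $e^{-s}-1+s\ge c\min(|s|,s^2)$, the second is at least $c\,\EE\min(\theta|A-\alpha|,\theta^2(A-\alpha)^2)$. Their sum is at least $cL(\theta)$.
\end{proof}

\begin{remark}
Put $\sigma^2=\mathrm{Var}(B-\rho A)/\alpha$. If $\EE A^2<\infty$, then $\kappa_x'(\theta)-\rho\sim\sigma^2\theta$, so that $x/z_x-\gamma\sim\gamma^2\sigma^2q(y)$. Theorem~\ref{thm:smooth} becomes
\[
\frac{\PP(W>x)}{\PP(Z>x)}\sim\frac{K_\rho}{\EE\tau\,q(y)}\,(xq(y))^{-\gamma-(1+o(1))\gamma^2\sigma^2q(y)} .
\]
For Weibull tails the correction to the exponent has no effect. For $R(u)=u/\log u$ it contributes the factor $e^{-\gamma^2\sigma^2}$, and for $R(u)=u/\log\log u$ it changes the order of magnitude.

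If $\EE A^3<\infty$, then $\kappa_x(\theta)=\rho\theta+\frac12\sigma^2\theta^2+O(\theta^3)$ and $q(z_x)-q(y)=O(q(y)^2)$. For $R(u)=u^\zeta$ with $\zeta<2/3$, \eqref{eq:sand} then yields
\[
\PP(W>x)\sim J(x)\exp\bigl(\tfrac12\gamma\sigma^2\zeta^2y^{2\zeta-1}\bigr).
\]
At $\zeta=1/2$, formula \eqref{eq:BFLN} is thus off by the constant factor $e^{\gamma\sigma^2/8}$.
\end{remark}

\section*{Appendices}
\appendix
\section{Classes of distributions}\label{app:classes}

We write $F\in\mathcal L$ if $\oF(x+1)\sim\oF(x)$, and $F\in\mathcal D$ if $\oF(x)=O(\oF(2x))$. We write $F\in\mathcal S^*$ if $\int_0^x\oF(u)\oF(x-u)\,du\sim2\beta\oF(x)$; then $B$ and $B^{fw}$ are subexponential \cite{Klu}. The distribution is square-root insensitive if $\oF(x+\sqrt x)\sim\oF(x)$.

The class $\mathcal{SC}$ of \cite{JM} requires the following of $R=-\log\oF$. It is eventually concave, $R(x)/\log x\to\infty$, and for some $\zeta,c\in(0,1)$ and all large $x$,
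\[
R(x)-R(u)\le\zeta R(x)(x-u)/x,\qquad cx\le u\le x .
\]

\begin{enumerate}
\item If $B\in\mathcal D$, then $B^{fw}\in\mathcal D$. If $B^{fw}\in\mathcal D$, then $\frac x2\oF(x)\le\int_{x/2}^\infty\oF\le C\int_x^\infty\oF$. So $xr(x)$ is bounded, and (H) and (I) hold.
\item If $B\in\mathcal{SC}$, then $R(x)/x^\zeta$ is eventually non-increasing. Thus $R(x+t)\le R(x)(1+\zeta t/x)$, and $xr(x)\le\zeta R(x)$. Also $\int_x^\infty\oF\le\oF(x)^{1-\eps}\int_0^\infty\oF^{\,\eps}$, so $H\ge(1-\eps)R-C_\eps$ for every $\eps\in(0,1)$. Hence (H) holds. All moments of $B$ are finite.
\item If $B$ is square-root insensitive, then $\int_x^{x+K\sqrt x}\oF\sim K\sqrt x\,\oF(x)$ for every $K$. Hence $r(x)=o(x^{-1/2})$, which is (I) when the variances are finite.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Part I: The choice of tilt.}
Assume (H) and (I). Choose $0<\zeta<\zeta'<1$ such that $ur(u)\le\zeta H(u)$ for large $u$. Then $H(u)/u^\zeta$ is eventually non-increasing. We claim that if $h\to\infty$ and $1\le\theta h\le\zeta'H(h)$, then
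\begin{equation}\label{eq:adm}
h\,\EE[(\theta B)^pe^{\theta B};\ell<B\le h]\to0\quad\text{for every }p,
\end{equation}
so that $(\theta,h)$ is admissible. Indeed, $\theta\to0$, and $\theta u\le\zeta'H(u)$ on $[\ell,h]$. Since $\oF=\beta re^{-H}$,
\[
\EE[e^{\theta B};\ell<B\le h]\le e\oF(\ell)+\theta\int_\ell^he^{\zeta'H(u)}\oF(u)\,du\le C\theta e^{-cH(\ell)} .
\]
Also $H(\ell)\ge H(h)(\theta h)^{-\zeta}\ge H(h)^{1-\zeta}$. So the left side of \eqref{eq:adm} is at most $CH(h)^{p+1}\exp(-cH(h)^{1-\zeta})$.

Choose $c_0>1$ and $\delta\in(0,\frac12)$ with $c_0\zeta<\zeta'(1-\delta)$. Put
\[
y_-=(1-\delta)y,\qquad\theta_0=\max\Bigl\{\frac1y,\ c_0\sup_{u\ge y_-}r(u)\Bigr\},\qquad\ell_0=1/\theta_0 .
\]
Then $1\le\theta_0y\le\zeta'H(y)$, and (I) gives $yL(\theta_0)\to0$. Since $H(y+\ell_0)\le H(y)+1$, \eqref{eq:gb} gives
\begin{equation}\label{eq:Jlow}
J(x)\ge c(\theta_0y)^{-\gamma}e^{-H(y)}\ge cH(y)^{-\gamma}e^{-H(y)} .
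\end{equation}

\paragraph{Part II: The largest service time is at most $y_-$.}
Fix $\eps<\frac12$ with $\zeta'\eps^{\zeta-1}>2$. Take $h=\eps y$ and $\theta=\zeta'H(h)/h$. Then $\eta x\sim\theta y\ge\zeta'\eps^{\zeta-1}H(y)$. By Lemma~\ref{lem:tilt}(c), the range $z\le\eps y$ contributes $O(e^{-2H(y)})$ to the first integral in \eqref{eq:rep}.

For $\eps y<z\le y_-$, take $h=z$ and $\theta=\zeta'H(z)/z$. Since $H(y)\le H(z)+\zeta H(z)(y/z-1)$,
\[
\theta z-\eta x=-\zeta'H(z)(y/z-1)+o(H(y))\le H(z)-(1+c)H(y).
\]
By Lemma~\ref{lem:tilt}(c), this range contributes at most
\[
CyH(y)e^{-(1+c)H(y)}\int_{\eps y}^ye^{H(z)}F(dz).
\]
Integration by parts bounds the integral by $\beta r(\eps y)+\beta\int_{\eps y}^yr^2\le CH(y)^2/y$. By \eqref{eq:Jlow}, both contributions are $o(J(x))$.

\paragraph{Part III: The largest service time exceeds $y_-$.}
For $z>y_-$ take $h=\max(y,z)$ and $\ell=1/\theta=\ell_0+(z-y)_+$. Then $1\le\theta h\le\theta_0y$ and $hL(\theta)\le yL(\theta_0)$. So \eqref{eq:adm} applies, and $he_p\to0$ for every $p$. We shall show that, uniformly in $z>y_-$,
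\begin{equation}\label{eq:key}
\mu_z[G_x;\cM]=g_x(\gamma z)+o(b(z)),\qquad
b(z)=\ell^{1+\gamma}z^{-\gamma}e^{-\theta_0(y-z)_+}.
\end{equation}

For $i\ge k$ put
\[
\Delta(i)=k+D_{k-1}+\max_{0\le j\le i-k}\bigl(|T_{k-1+j}-T_{k-1}-j\alpha|+|D_{k+j}-D_k-j\beta|\bigr),
\]
and let $\Delta=\Delta(\tau)+u_\tau$. We first check that $\theta\Delta(\tau+1)\to0$ in every $L^p(\PP^*)$. The prefix is handled by Lemma~\ref{lem:tilt}(a), which also gives $\|\tau/h\|_p=O(1)$. The deviations from the tilted means are handled by \eqref{eq:ros} with $N=h$. By \eqref{eq:tilt}, replacing the tilted means by $\alpha,\beta$ adds $O(\tau e_2)$ to $\theta\Delta(\tau+1)$, and $he_2\to0$.

Define the measure $\nu[Y]=\mu_z[Ye^{\eta Z-\theta z}]$, and apply \eqref{eq:cm2}. In the first term, both $u_\tau$ and $T_\tau-Z$ are at most $A_\tau\le\alpha+2\Delta(\tau+1)$. In the second term, $e^{-\kappa u_i}$ absorbs any power of $\theta u_i$, so that term is $O(hL(\theta))$ for $Y=(1+\theta\Delta)^p$. Hence
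\begin{equation}\label{eq:nu}
\nu[1]\to1,\qquad\nu[(\theta\Delta)^p]\to0\quad\text{for every }p\ge1 .
\end{equation}

The rest is pathwise. We have $Z=z+(\tau-k)\beta+O(\Delta)$ and $Z=(\tau-k)\alpha+O(\Delta)$, so $Z=\gamma z+O(\Delta)$. The number of arrivals in $[0,s]$ is $s/\alpha+O(\Delta)$ for $s\le Z$. Lemma~\ref{lem:path} applies with $(\alpha',\beta')=(\alpha,\beta)$ and $\Xi\le C\theta\Delta$.

Since $Z-x\le C(\ell+\Delta)$, at most $C(\ell+\Delta)$ customers contribute to $G_x$. Each contributes at most $C(1+\theta\Delta)^C(\ell/z)^\gamma$. For $z\le2y$ this is Lemma~\ref{lem:path}(a), and for $z>2y$ it holds because $\ell\ge z/2$. Further, $\eta x=\theta y+o(1)$ by \eqref{eq:tilt}, and $\theta(z-y)\le1$. So on $\{Z>x\}$ we have $e^{\theta z-\eta Z}\le Ce^{-\theta_0(y-z)_+}$. Altogether,
\[
G_x\mathbf 1_\cM\,e^{\theta z-\eta Z}\le C(1+\theta\Delta)^Cb(z).
\]
If $\theta\Delta\to0$, then $\cM$ occurs and $e^{\theta z-\eta Z}\to1$. Moreover, Lemma~\ref{lem:path}(c) and \eqref{eq:gb} give $G_x=g_x(\gamma z)+o(\ell^{1+\gamma}z^{-\gamma})$, where $g_x(\gamma z)=0$ for $z\le y$. So the left side of the last display is then $g_x(\gamma z)+o(b(z))$. Integrating against $\nu$ and using \eqref{eq:nu} proves \eqref{eq:key}.

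It remains to integrate the error term. We have
\[
b(z)\le Cg_x(\gamma z)+C\ell_0^{1+\gamma}y^{-\gamma}e^{-\theta_0(y-z)_+}.
\]
On $[y_-,y]$ we have $\oF(z)\le\beta\theta_0e^{-H(y)}e^{\theta_0(y-z)/c_0}$. Since $c_0>1$, integration by parts gives
\[
\int_{y_-}^\infty e^{-\theta_0(y-z)_+}F(dz)\le C\theta_0e^{-H(y)} .
\]
By \eqref{eq:Jlow}, $\int_{y_-}^\infty b(z)F(dz)=O(J(x))$. This proves (i).

\paragraph{Part IV: Necessity.}
Now assume only that the variances are finite. Let $\sigma^2=\mathrm{Var}(B-\rho A)/\alpha>0$, and let $\cN$ be standard normal. We claim that for each $K$, uniformly in $z$,
\begin{equation}\label{eq:low}
\mu_z[G_x;\cM]\ge(1-o(1))\,\EE\bigl[g_x(\gamma z+\gamma\sigma\sqrt x\,\cN);|\cN|\le K\bigr].
\end{equation}
The right side vanishes for $z\le y-K\sigma\sqrt x$. So we may work along a sequence with $(z-y)/\sqrt x\to v\in(-\infty,\infty]$. Since $\sum_k\PP(\tau\ge k)=\EE\tau$, we may also fix $k$ and condition on $\{\tau\ge k,B_k=z\}$.

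Put $\ell=\sqrt x+(z-y)_+$ and $n_0=\lfloor z/(\alpha-\beta)\rfloor$. By Kolmogorov's inequality, $\tau-n_0=O_P(\sqrt z)=O_P(\ell)$. Apply \eqref{eq:ros}, with $p=2$ and $N=\ell$, to the walks that run forwards and backwards from the index $n_0$. Since $w(j+O(\ell))=O(w(j))$, we obtain $\Xi\to0$ in probability. Next,
\[
(1-\rho)Z=z+\sum_{k<i\le\tau}(B_i-\rho A_i)+o_P(\sqrt z),
\]
so Anscombe's theorem shows that $(Z-\gamma z)/(\gamma\sigma\sqrt{\gamma z})$ converges in law to $\cN$. The law of large numbers gives the remaining hypotheses of Lemma~\ref{lem:path}(c), and shows that $\cM$ has probability tending to one. Thus $G_x=g_x(Z)+o_P(\ell^{1+\gamma}z^{-\gamma})$.

If $v<\infty$, divide $G_x$ and $g_x(\gamma z+\gamma\sigma\sqrt x\,\cN)$ by $x^{(1-\gamma)/2}$. By \eqref{eq:gnear}, both converge in law to the same multiple of $(v+\sigma\cN)_+^{1+\gamma}$. If $v=\infty$, both are asymptotic to $g_x(\gamma z)$ in probability. In either case Fatou's lemma gives \eqref{eq:low}.

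Shifting $t$ in \eqref{eq:g} shows that $g_x(Z+s)\sim g_{x-s}(Z)$ for $s=O(\sqrt x)$, uniformly in $Z>x-s$. Integrate \eqref{eq:low} against $F$, and assume \eqref{eq:BFLN}. Then for every $K$,
\begin{equation}\label{eq:super}
\EE\bigl[J(x+\gamma\sigma\sqrt x\,\cN);|\cN|\le K\bigr]\le(1+o(1))J(x).
\end{equation}
The functions $j_x(t)=J(x+t\sqrt x)/J(x)$ are non-increasing, equal $1$ at $t=0$, and are locally bounded by \eqref{eq:super}. Let $j$ be a subsequential limit. Applying \eqref{eq:super} at $x+t\sqrt x$ gives $\EE j(t+\gamma\sigma\cN)\le j(t)$ for almost every $t$.

So $j$, evaluated along a centred Gaussian random walk, is a non-negative supermartingale and converges almost surely. The walk oscillates between $\pm\infty$ and $j$ is monotone, so $j\equiv1$. Hence $J(x+\sqrt x)\sim J(x)$, which implies $-\log J(x)=o(\sqrt x)$. By \eqref{eq:gb}, $J(x)\le Ce^{-H(y)}$, and (ii) follows.\qed

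\section{Proof of Theorem~\ref{thm:smooth}}\label{app:smooth}

\paragraph{Part I: Consequences of (S).}
We have $q(u)=\int_u^\infty\omega$ and $uq(u)\to\infty$. By Karamata's theorem \cite{BGT}, the index of $\omega$ is $\zeta-2$ for some $\zeta\in[0,1]$, the function $q$ is regularly varying, and $u\omega(u)/q(u)\to1-\zeta$. In all cases $u^2\omega(u)\to\infty$. Put $\chi(u)=R(u)-uq(u)$. Since $\chi'(u)=u\omega(u)$, we have $\chi(u)/\log u\to\infty$ and $u^2\omega(u)\le C\chi(u)$.

There are constants $\delta_0>0$ and $u_0$ such that, for large $h$,
\begin{equation}\label{eq:dom}
\theta\le q(h)+\delta_0h\omega(h)\quad\Longrightarrow\quad
e^{\theta u}\oF(u)\le e^{-\chi(u)/2}\quad(u_0\le u\le h).
\end{equation}
Indeed, $R(u)-\theta u=\chi(u)+u(q(u)-\theta)$. For $u\le h/2$ we have $q(u)-q(h)\ge ch\omega(h)$. For $h/2\le u\le h$ we have $uh\omega(h)\le C\chi(u)$.

The bound in \eqref{eq:dom} decays faster than any power. So for such $\theta$ all tilted moments of $B$ are bounded. If also $\theta h\ge1$, then $(\theta,h)$ is admissible, with $e_p=O(L(\theta))$. For $h\ge\sqrt x$ and $\theta\ge1/x$, moving the truncation level from $h$ to $\sqrt x$ changes $m,\eta,\ta,\tb$ by $O(x^{-K})$ for every $K$. We use this without further comment.

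Differentiating the equation for $\kappa_x$ gives $\eta_x'=1-\tilde\rho$, which tends to $1-\rho$ uniformly over these pairs. Also
\[
\Lambda'(z)=\omega(z)\bigl(z-x\eta_x'(q(z))\bigr).
\]
So the minimum in \eqref{eq:Phi} is interior, and $z_x=x\eta_x'(q(z_x))\sim y$.

We evaluate both integrals in \eqref{eq:rep} together. Let $Y=G_x$ and $\iota=1$, or $Y=\mathbf 1_{\{Z>x\}}$ and $\iota=0$. In both cases $Y\le\tau^\iota\mathbf 1_{\{Z>x\}}$. Let $f=qe^{-R}$ be the density of $B$, and let $\mathcal I=[(1-\delta)z_x,(1+\delta)z_x]$, where $\delta>0$ is a small constant chosen in Part~III.

\paragraph{Part II: The largest service time lies outside $\mathcal I$.}
We show that, for every $K$, this range contributes
\begin{equation}\label{eq:small}
o\bigl(x^\iota(xq(x))^{-K}e^{-\Phi(x)}\bigr).
\end{equation}

For $z\le\sqrt x$, take $h=\sqrt x$ and $\theta=q(h)+\delta_0h\omega(h)$. Since $h^2\omega(h)\to\infty$ and $\chi(h)=o(h)$,
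\[
\eta x\ge\Lambda(h)-\chi(h)+c\,xh\omega(h)\ge\Phi(x)+\sqrt x .
\]
The second bound of Lemma~\ref{lem:tilt}(c) now gives \eqref{eq:small}.

For $\sqrt x<z<(1-\delta)z_x$, take $h=z$ and $\theta=q(z)+\delta_0z\omega(z)$. Since $x\eta_x'-z\ge cx$,
\[
-R(z)+\theta z-\eta x\le-\Phi(x)-c\,xz\omega(z)+o(1).
\]
By Lemma~\ref{lem:tilt}(c), this range contributes at most
\[
Cx^\iota e^{-\Phi(x)}\sup_{\sqrt x\le z\le x}(xq(z))^2e^{-c\,xz\omega(z)} .
\]
If $\zeta=0$, then $xz\omega(z)\sim xq(z)$. If $\zeta>0$, then $xz\omega(z)\ge z^2\omega(z)\ge x^{\zeta/3}\ge(xq(z))^{\zeta/3}$. Since $xq(z)\ge xq(x)\to\infty$, we obtain \eqref{eq:small}.

For $z>z_+:=(1+\delta)z_x$, take $h=z$ and $\theta=1/z$. Lemma~\ref{lem:tilt}(c) gives $\mu_z[\tau^\iota]\le Cz^\iota$. Because $uq(u)\to\infty$, the contribution is at most $Cx^\iota e^{-R(z_+)}$. Now $R(z_+)\ge R(z_x)+c\,xq(x)$, while $\Phi(x)=R(z_x)+o(xq(x))$. This again gives \eqref{eq:small}.

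\paragraph{Part III: Time reversal and a uniform bound.}
From now on $\theta=q(z_x)$, $h=z_+$ and $\omega=\omega(x)$. For small $\delta$, \eqref{eq:dom} applies. We have $x\omega=O(\theta)$ and $z_x=(1-\tilde\rho)x+o(1)$. Write $\tilde\gamma=1/(1-\tilde\rho)$.

Integrate \eqref{eq:cm} against $f(z)\,dz$ over $\mathcal I$. In the term with $i=k+n-1$, change the variable of integration from $z$ to $a_1=u_i$; the Jacobian is $1$. Then reverse the order of the $n-1$ inter-arrival times and the $n-1$ service times that follow the mark. All terms are now expressed through one probability law $\widehat\PP$, under which the following are independent:
\begin{itemize}
\item the prefix, distributed as under $\PP^*$;
\item $a_1$, with density proportional to $e^{-\kappa u}\PP(A\ge u)$ on $(0,\infty)$;
\item the increments $a_{j+1}-a_j$ and $d_j-d_{j-1}$, $j\ge1$, with the tilted laws of $A$ and $B$.
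\end{itemize}
The $n$th term describes a busy period of length $Z_n=a_n+T_{k-1}$, whose marked service time is $z^{(n)}=a_n-d_{n-1}-S_{k-1}$. Let $Y^{(n)}$ and $\cM_n$ refer to this busy period. The normalising constant of the density of $a_1$ tends to $\alpha$, and $f(z_x)e^{\theta z_x-\eta x}\sim\theta e^{-\Phi(x)}$. Therefore
\begin{equation}\label{eq:rev}
\int_{\mathcal I}\mu_z[Y;\cM]f(z)\,dz\sim\alpha\theta e^{-\Phi(x)}\,\widehat\EE\,\Sigma,
\end{equation}
where, with $\psi(z)=f(z)e^{\theta z}/(f(z_x)e^{\theta z_x})$,
\[
\Sigma=\sum_{n:\,Z_n>x}\mathbf 1\bigl\{d_j<a_j\ (1\le j<n),\ z^{(n)}\in\mathcal I,\ \cM_n\bigr\}\,
\psi(z^{(n)})\,e^{-\eta(Z_n-x)}\,Y^{(n)} .
\]
We control the factors of $\Sigma$ in turn. In the first two steps $C$ does not depend on $\delta$ or on the constants $K,\delta'$ introduced there.

\emph{Fluctuations.} For a tilted walk put $M=\sup_jU_j/(1+j/x)$. Let $\xi$ be one of $\pm(A-\ta)$ and $\pm(B-\tb)$. There is $\delta_1>0$ such that, for $\delta\le\delta_1$ and $0\le s\le\delta_1x\omega$, the tilt $\theta+s$ satisfies \eqref{eq:dom} and $s\le\kappa/2$. Over this range of further tilts the variance of $\xi$ is $o(\ell)$, so $\log\tE e^{s\xi}\le s^2o(\ell)$.

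Given $K$, let $\delta'\le\delta_1/(4K)$. For $t\le\delta'x$ take $s=4Kt\omega$. As $x\omega=O(\theta)$, we have $\log\tE e^{s\xi}\le st/(2x)$ for large $x$. The maximal inequality for non-negative supermartingales gives
\[
\tP(M>t)\le4e^{-st/2}=4e^{-2K\omega t^2},\qquad t\le\delta'x .
\]
Since $K$ is arbitrary and $x^2\omega\to\infty$, it follows that
\begin{equation}\label{eq:M}
\omega M^2\to0\text{ in probability},\qquad
\tE\exp\bigl(K\omega\min(M,\delta'x)^2\bigr)\le5 .
\end{equation}

\emph{The weight $\psi$.} Let $M$ refer to the increments of $(a_j,d_j)$. Let $M'$ refer to a walk that generates the prefix, as in the proof of Lemma~\ref{lem:tilt}(a). We have
\[
z^{(n)}-z_x=(1-\tilde\rho)(Z_n-x)+(\tilde\rho a_n-d_{n-1})-(1-\tilde\rho)T_{k-1}-S_{k-1}+o(1).
\]
Suppose that $M,M'\le\delta'x$, where $\delta'$ is small. Then $S_\varsigma\ge0$ implies $D_{k-1}\le CM'$. Also $n\le CZ_n$ and $|\tilde\rho a_n-d_{n-1}|\le a_1+M(1+n/x)$. Hence
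\begin{equation}\label{eq:zn}
|z^{(n)}-z_x|\le C(M+M'+a_1+1+Z_n-x).
\end{equation}
Take $\delta\le\delta'$. For $z^{(n)}\in\mathcal I$ the left side is at most $\delta x$. So \eqref{eq:zn} then holds without restriction on $M$ and $M'$, if these are replaced by $\bar M=\min(M,\delta'x)$ and $\bar M'=\min(M',\delta'x)$.

By Taylor's formula, $|\log\psi(z)|\le C|z-z_x|/x+C\omega(z-z_x)^2$ on $\mathcal I$. Therefore, for $z^{(n)}\in\mathcal I$,
\begin{equation}\label{eq:psi}
\psi(z^{(n)})\le C\exp\bigl\{C\omega(\bar M^2+\bar M'^2)+C\delta\theta(a_1+Z_n-x)\bigr\}.
\end{equation}
Fix $K\ge12C$, then $\delta'$, and then $\delta$ so small that $12C\delta\theta\le\min(\kappa,\eta)$.

\emph{Counting.} Let $N(s)=\#\{n:x<Z_n\le x+s\}$. Since $\tP(A>c)\ge c$, the number of the $Z_n$ in any given interval of length $s$ has $L^p$-norm at most $C_p(1+s)$. Lorden's inequality \cite{Lor} bounds the mean overshoot of a renewal process by the ratio of the second and first moments of its increments. Hence the first $Z_n$ beyond $x$ exceeds $x$ by $o_P(\ell)$. Applying \eqref{eq:Xi0} to the later increments gives
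\begin{equation}\label{eq:N}
N(s)=s/\alpha+o_P(\ell),\quad\text{uniformly for }s=O(\ell).
\end{equation}

\emph{The factor $Y^{(n)}$.} Use Lemma~\ref{lem:path} with $(\alpha',\beta')=(\ta,\tb)$. For all $n$ we may take $\Xi=\Xi_0+\theta(a_1+\ta)$, with $\Xi_0$ formed from the increments of $(a_j,d_j)$. By dominated convergence, $\theta a_1\to0$ in every $L^p$, and so the same holds for $\Xi$. For the terms of $\Sigma$ we have $a_n\ge z^{(n)}\ge cx$, so part (a) gives
\[
G_x^{(n)}\le C(1+\Xi)^C\,\bigl(k+N(Z_n-x)\bigr)\Bigl(\frac{\ell+Z_n-x}{x}\Bigr)^{\tilde\gamma}.
\]

Put $X=\theta^2(\theta x)^{\tilde\gamma}\Sigma$ if $\iota=1$, and $X=\theta\Sigma$ if $\iota=0$. Let $X_i$ collect the terms with $i\ell<Z_n-x\le(i+1)\ell$. The last bound and \eqref{eq:psi} dominate $X_i$ by $C(1+i)^Ce^{-ci}$ times the product of six random factors:
\[
(1+\Xi)^C,\quad e^{C\omega\bar M^2},\quad e^{C\omega\bar M'^2},\quad e^{\kappa a_1/12},\quad
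\theta N((i+1)\ell),\quad 1+\theta k+\theta N((i+1)\ell).
\]
Each has $L^{12}$-norm $O(1+i)$. By H\"older's inequality,
\begin{equation}\label{eq:UI}
\|X_i\|_2\le C(1+i)^Ce^{-ci}.
\end{equation}

\paragraph{Part IV: The limit.}
Fix $i_0$, and consider the terms with $Z_n-x\le i_0\ell$. The following statements hold in probability, uniformly over these terms.

Since $\omega\ell^2=O(1/(\theta x))\to0$, \eqref{eq:M} and \eqref{eq:zn} give $\omega(z^{(n)}-z_x)^2\to0$. Hence $z^{(n)}\in\mathcal I$ and $\psi(z^{(n)})\to1$. Since $\Xi\to0$ and $n\asymp x$, all unmarked service times are $o(x)$, so $\cM_n$ occurs. For the same reason $d_j<a_j$ for all $j\ge n$. The indicator in $\Sigma$ thus equals that of
\[
\mathcal A=\{d_j<a_j\text{ for all }j\ge1\}.
\]
By \eqref{eq:N} and Lemma~\ref{lem:tilt}(a), the hypotheses of Lemma~\ref{lem:path}(c) hold. With \eqref{eq:gnear}, and since $\theta x\to\infty$, this gives
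\[
\theta(\theta x)^{\tilde\gamma}G_x^{(n)}=\frac{(\theta(Z_n-x))^{1+\gamma}}{\alpha(1+\gamma)\rho^\gamma}+o(1).
\]

By \eqref{eq:N}, the sum over $n$ is a Riemann sum. Also $\eta/\theta\to1-\rho$. Letting $i_0\to\infty$ and using \eqref{eq:UI}, we obtain $X-\mathbf 1_{\mathcal A}\,c_\iota\to0$ in $L^1$, where
\[
c_1=\frac1{\alpha^2}\int_0^\infty\frac{t^{1+\gamma}e^{-t/\gamma}}{(1+\gamma)\rho^\gamma}\,dt=\frac{\gamma K_\rho}{\alpha},
\qquad
c_0=\frac1\alpha\int_0^\infty e^{-t/\gamma}dt=\frac\gamma\alpha .
\]

Finally, by \eqref{eq:slln}, $\widehat\PP(\mathcal A)$ converges to the corresponding probability without tilt. In that case $a_1$ has the equilibrium distribution of $A$. So $\sup_j(d_j-a_j)_+$ is the time-stationary workload of the queue, which vanishes with probability $1-\rho$ \cite[Chapter~X]{Asm}. Ties have probability zero because $a_1$ has a density. Hence $\widehat\PP(\mathcal A)\to1/\gamma$.

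The integral in \eqref{eq:rev} is therefore asymptotic to $K_\rho\theta^{-1}(\theta x)^{-\tilde\gamma}e^{-\Phi(x)}$ for $Y=G_x$, and to $e^{-\Phi(x)}$ for $Y=\mathbf 1_{\{Z>x\}}$. The contribution \eqref{eq:small} is negligible in both cases. Since $\theta\sim q(y)$ and $\tilde\gamma=x/z_x+o(1/x)$, the theorem follows.\qed

\section{Proof of Proposition~\ref{prop:ex}}\label{app:ex}

Let $v_1=2$ and $v_{i+1}=v_i^3$. Let $\oF$ be proportional to $\varphi+\sum_i\varphi_i$, where
\[
\varphi(u)=(1+u)^{-21/4}+\sum_iv_i^{-6}(\log v_i)(2v_i-u)_+,\qquad
\varphi_i(u)=v_i^{-3}\exp\bigl(-(u-v_i)_+/v_i^{2/3}\bigr).
\]
For large $u$, separate the indices with $v_i\ge u/2$ from the others. This gives
\[
cu^{-21/4}\le\oF(u)\le Cu^{-3},\qquad
\varphi(u)\le Cu^{-5}\log u,\qquad
-\oF'(u)\le Cu^{-2/3}\oF(u).
\]
So $F$ has finite variance and is square-root insensitive.

\paragraph{Membership of $\mathcal S^*$.}
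By the bound on $\oF'$ and dominated convergence,
\[
\int_0^{s^{2/3}}\oF(u)\oF(s-u)\,du\sim\beta\oF(s).
\]
We must show that the integral over $[s^{2/3},s/2]$ is $o(\oF(s))$. The terms in which one factor is $\varphi$ contribute $O(s^{-17/3}\log s)=o(s^{-21/4})$.

Consider next the factor $\varphi_i(s-u)$. If $v_i\ge s$, it equals $\varphi_i(s)$, so these indices contribute $o(\oF(s))$. The indices with $v_i\le s/4$ contribute less than any power of $1/s$. At most one index remains, with $v=v_i\in(s/4,s)$. Its product with $\varphi_j(u)$ is negligible for $j<i$, since $v_j\le v^{1/3}$, and for $j>i$, since $v_j\ge v^3$. Finally,
\[
\int_0^s\varphi_i(u)\varphi_i(s-u)\,du\le v^{-6}\bigl((2v-s)_++2v^{2/3}\bigr)=o(\varphi(s)).
\]
Hence $F\in\mathcal S^*$.

\paragraph{Two large service times.}
Let $v=v_i\to\infty$, $\ell=v/\log^2v$ and $x=\gamma(2v-\ell)$. By \eqref{eq:gb},
\[
J(x)\le Cv^{-6}(\log v)\,\ell^2(\ell/v)^\gamma+Cv^{-17/4}\le Cv^{-6}(\log v)\,\ell^2(\ell/v)^\gamma .
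\]

For $2\le k\le v/(2\alpha)$, let $\mathcal E_k$ be the following event. Both $B_1$ and $B_k$ lie in $(v,v+v^{2/3}]$. Up to index $3v/(\alpha-\beta)$, the partial sums of the inter-arrival times, and those of the other service times, stay within $v^{2/3}$ of their means. These events are disjoint, and $\PP(\mathcal E_k)\ge cv^{-6}$ by Kolmogorov's inequality.

On $\mathcal E_k$ we have $Z=2\gamma v+O(v^{2/3})$ and $Q_j\ge cv$ for $j<k$. With the mark at $k$, we also have $\Xi=O(v^{2/3}/\ell)\to0$. At least $c\ell$ customers arrive during $(0,\ell/2)$, and for each of them $t-x\ge\ell/3$. Each is passed over in the first $k-1$ draws with probability at least $c$. By Lemma~\ref{lem:path}(b), each is passed over in the remaining draws within $x$ time units of arrival with probability at least $c(\ell/v)^\gamma$. Summing over $k$,
\[
\PP(W>x)\ge c\,v\cdot v^{-6}\cdot\ell(\ell/v)^\gamma\ge c\,J(x)\log v .
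\]
This proves the proposition.\qed

\end{document}
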